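\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pker}{pker}
\newcommand{\cconv}{\overline{\conv}\,}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Hp}{\mathcal H_\pi}
\newcommand{\Oc}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\de}{\mathrm d}
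\newcommand{\eps}{\varepsilon}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\title[Moment maps of irreducible representations]{Moment maps of irreducible representations\\ of connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every irreducible unitary representation of every connected Lie group, the range of the moment map has the same closed convex hull as a single coadjoint orbit. We also prove that this range is itself convex, except when the top of the spectrum of some infinitesimal generator is an eigenvalue of multiplicity exactly two. The theorems of Wildberger, Arnal--Ludwig and Neeb on solvable groups, compact groups and highest weight representations are thereby extended to the whole unitary dual of an arbitrary connected Lie group. As an application, we find the coadjoint orbits that occur as symplectic coherent state orbits of a given representation of an exponential group.
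\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group and let $(\pi,\Hp)$ be a unitary representation of $G$. For $X\in\g$, let $A_\pi(X)$ be the self-adjoint operator with $\pi(\exp tX)=e^{itA_\pi(X)}$. The \emph{moment map} of $\pi$ is defined on the nonzero smooth vectors by
\[
 \dual{J_\pi(\eta)}{X}=\frac{(A_\pi(X)\eta,\eta)}{\|\eta\|^2},\qquad X\in\g .
\]
It is equivariant and depends only on the ray $[\eta]$, so it maps each coherent state orbit $G\cdot[\eta]$ onto a coadjoint orbit. The closure $I_\pi$ of its range is the \emph{moment set} of $\pi$.

The moment set was proposed by Wildberger as a way of passing from a representation back to a coadjoint orbit. For an irreducible representation of a nilpotent group, with Kirillov orbit $\Oc_\pi$, he proved in \cite{W89} that
\begin{equation}\label{eq:AL}
 I_\pi=\cconv\Oc_\pi .
\end{equation}
Arnal and Ludwig \cite{AL} extended this identity to solvable groups. It is a main tool in the work of Belti\c t\u a and van Velthoven \cite{BV} on symplectic coherent state orbits, which was the starting point of this paper. For compact groups, the convex hull of $I_\pi$ is that of the orbit of the highest weight, but $I_\pi$ is convex only when no Dynkin label of this weight equals one \cite{AL,W92}. Neeb treated highest weight representations of general Lie groups in \cite{N95} and \cite[Ch.~X]{N00}. For arbitrary connected groups it is known that moments of all orders separate the unitary dual \cite{AALS}. As far as we know, however, the two questions raised by \eqref{eq:AL} have remained open in general: does one orbit always account for the convex hull of $I_\pi$, and when is $I_\pi$ convex?

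We answer both questions, with no restriction on the group or on the irreducible representation.

\begin{theorem}\label{thm:orbit}
For every irreducible unitary representation $\pi$ of a connected Lie group, there exists a coadjoint orbit $\Oc$ such that $\cconv I_\pi=\cconv\Oc$. Equivalently,
\[
 \sup\Spec A_\pi(X)=\sup_{\ell\in\Oc}\dual{\ell}{X}\qquad\text{for all } X\in\g .
\]
\end{theorem}

Thus one classical phase space gives the exact spectral bounds of all the operators $A_\pi(X)$ at once. The group need not be of type I, and $\pi$ need not arise from the orbit method. The orbit $\Oc$ is not unique in general.

For the second result, define the \emph{top eigenspace} of $X\in\g$ by
\[
 \Hp(X)=\ker\big(A_\pi(X)-\sup\Spec A_\pi(X)\big)
\]
if $A_\pi(X)$ is bounded above, and by $\Hp(X)=\{0\}$ otherwise. In particular, $\Hp(0)=\Hp$.

\begin{theorem}\label{thm:convex}
For an irreducible unitary representation $\pi$ of a connected Lie group, these four conditions are equivalent:
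\begin{enumerate}[\rm(i)]
\item The range $\Ran J_\pi$ is convex.
\item The moment set $I_\pi$ is convex.
\item The moment set $I_\pi$ is the closed convex hull of a coadjoint orbit.
\item There is no $X\in\g$ with $\dim\Hp(X)=2$.
\end{enumerate}
\end{theorem}

The simplest nonconvex moment set is the sphere given by $\mathrm{SU}(2)$ acting on $\CC^2$. Theorem~\ref{thm:convex} says that such a sphere, lying in a supporting hyperplane, is the only obstruction. It can occur only for highest weight representations (Corollary~\ref{cor:finite}), so that an identity of the form \eqref{eq:AL} holds for every other irreducible representation. For compact groups, (iv) is the criterion of \cite{AL,W92}. Note that (i) involves no closure, and hence sharpens \eqref{eq:AL} even for nilpotent groups.

Several ingredients come from earlier work. Induction over abelian ideals down to a Heisenberg nilradical is a standard scheme of the orbit method, see \cite{Du}. We carry it out with centralisers in place of Mackey's little groups, and so need no regularity of orbits. The metaplectic factorisation is used as in \cite{Li,N00}, and the passage to top eigenspaces follows the theory of ground state representations \cite{NR}. Superposing vectors without cross terms is familiar from joint numerical ranges \cite{LP} and from the root-distinct sets of weights in \cite{W92}. Here such vectors are selected by B\'ar\'any's colourful Carath\'eodory theorem.

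Section~\ref{sec:prelim} develops the required facts on support functions and top eigenspaces. Theorems~\ref{thm:orbit} and~\ref{thm:convex} are proved in Sections~\ref{sec:orbit} and~\ref{sec:convex}, respectively. Section~\ref{sec:appl} applies them to symplectic coherent state orbits of exponential groups that need not be unimodular.

\subsection*{Notation}
All representations are unitary, and $\Hp^\infty$ is the space of smooth vectors. We call $\pi$ \emph{locally faithful} if $\de\pi$ is injective. The centraliser of $X$ in $\g$ is $\g^X$, and $G^X$ is the corresponding connected subgroup. An element $X$ is \emph{elliptic} if $\ad X$ is semisimple with purely imaginary spectrum. Roots and weights are regarded as real functionals. We put $C_\pi=\cconv I_\pi$, and $\ri$ denotes the interior of a convex set in its affine hull.

\section{Support functions and top eigenspaces}\label{sec:prelim}

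Throughout, $G$ is a connected Lie group. Dividing $G$ by the identity component of $\ker\pi$ changes $\Ran J_\pi$ only by a linear embedding and preserves the top eigenspaces. In proving the two theorems we may therefore assume that $\pi$ is locally faithful.

\subsection{Support functions}
The support function $s(X)=\sup_{q\in S}\dual qX$ of a nonempty set $S\subseteq\g^*$ takes values in $(-\infty,\infty]$ and determines $\cconv S$. It is sublinear and lower semicontinuous. Hence $\dom s=\{s<\infty\}$ is a convex cone, and
\begin{equation}\label{eq:limit}
 s(X)=\lim_{\eps\downarrow0}s(X+\eps Y),\qquad X\in\g,\ Y\in\dom s .
\end{equation}
We write $s_\pi$ for the support function of $\Ran J_\pi$, and $s_\ell$ for that of the coadjoint orbit of $\ell$. Since $\Hp^\infty$ is a core for $A_\pi(X)$,
\begin{equation}\label{eq:spec}
 s_\pi(X)=\sup\Spec A_\pi(X).
\end{equation}
It follows that $s_{\pi\otimes\rho}=s_\pi+s_\rho$. Moreover, a nonzero smooth vector $\eta$ lies in $\Hp(X)$ if and only if $\dual{J_\pi(\eta)}X=s_\pi(X)$.

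\begin{lemma}\label{lem:abelian}
Let $S\subseteq\g^*$ be a nonempty invariant set with support function $s$, and let $\fk a$ be an abelian ideal. If $s(X)<\infty$, then $S$ annihilates $[\fk a,X]$.
\end{lemma}

\begin{proof}
For $Y\in\fk a$ we have $\Ad(\exp tY)X=X+t[Y,X]$. Thus $\dual qX+t\dual q{[Y,X]}\le s(X)$ for all $q\in S$ and $t\in\RR$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $\pi$ be irreducible and let $H$ be a closed connected normal subgroup of $G$. There is an irreducible representation $\sigma$ of $H$ such that
\[
 s_\pi(X)=\sup_{g\in G}s_\sigma(\Ad(g)X),\qquad X\in\fk h .
\]
\end{lemma}

\begin{proof}
We use the usual Baire category argument for quasi-orbits. The group $G$ acts by conjugation on the separable $C^*$-algebra $\mathcal A=\pi(C^*(H))$. If $\mathcal I$ is a nonzero invariant ideal of $\mathcal A$, then $\mathcal I\Hp$ is dense, by irreducibility. So two nonzero invariant ideals have nonzero product, which means that every nonempty invariant open subset of $\widehat{\mathcal A}$ is dense. As $\widehat{\mathcal A}$ is a second countable Baire space \cite[3.3.4, 3.4.13]{Di}, some $\sigma\in\widehat{\mathcal A}$ has a dense orbit.

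Hence $\pi|_H$ is weakly equivalent to the direct sum of the $G$-conjugates of $\sigma$. Weak equivalence is preserved under composition with $t\mapsto\exp tX$, and weakly equivalent representations of $\RR$ have the same spectrum. Now apply \eqref{eq:spec}.
\end{proof}

\subsection{Top eigenspaces}
We need two classical results. The first is Moore's form of the Mautner phenomenon \cite{Mo}: if $\fk j$ is the smallest ideal such that $X$ is elliptic in $\g/\fk j$, then in any representation of $G$ the vectors fixed by $\exp\RR X$ are fixed by $\exp\fk j$. Applied to $G\times\RR$, it gives the same conclusion for eigenvectors. Since the fixed vectors of a normal subgroup form an invariant subspace, we obtain:
\begin{enumerate}
\item[(M)] If $\pi$ is irreducible and locally faithful, and $A_\pi(X)$ has an eigenvector, then $X$ is elliptic.
\end{enumerate}
The second concerns the operator $\sum_jA_\pi(Y_j)^2$ on $\Hp^\infty$, where $(Y_j)$ is a basis of $\g$. Its closure $\Delta$ is self-adjoint, $\Hp^\infty=\bigcap_k\dom\Delta^k$, and the analytic vectors of $\Delta$ are analytic for $\pi$ \cite{Ne}. If $\eta$ is analytic for $\pi$, then the closure of $\de\pi(U(\g_\CC))\eta$ is $G$-invariant \cite{HC}.

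For elliptic $X$, write $\g_\CC=\fk u^-\oplus\g^X_\CC\oplus\fk u^+$ according to the sign of the eigenvalues of $-i\ad X$. If $[X,E]=iaE$, then
\begin{equation}\label{eq:shift}
 \pi(\exp tX)\,\de\pi(E)=e^{iat}\,\de\pi(E)\,\pi(\exp tX)\quad\text{on }\Hp^\infty .
\end{equation}
Thus $\de\pi(E)$ shifts spectral supports with respect to $A_\pi(X)$ by $a$.

\begin{proposition}\label{prop:top}
Let $\pi$ be irreducible and locally faithful, and suppose that $\Hp(X)\neq\{0\}$. Then $X$ is elliptic, and the representation $\pi_X$ of $G^X$ on $\Hp(X)$ has the following properties.
\begin{enumerate}[\rm(a)]
\item Its space of smooth vectors is $D=\Hp(X)\cap\Hp^\infty$. For $0\ne\eta\in D$, the functional $J_\pi(\eta)$ is the extension of $J_{\pi_X}(\eta)$ by zero on $[X,\g]$.
\item It is irreducible, and $\de\pi(U(\fk u^-))D$ is dense in $\Hp$.
\item If $Y\in\g^X$ and $\mathcal H_{\pi_X}(Y)\ne\{0\}$, then $\mathcal H_{\pi_X}(Y)=\Hp(X+\eps Y)$ for all small $\eps>0$.
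\end{enumerate}
\end{proposition}

\begin{proof}
By (M), $X$ is elliptic, so $\g=\g^X\oplus[X,\g]$. Define $\Delta$ by an orthonormal basis for an inner product invariant under $\Ad(\exp\RR X)$. Then $\Delta$ commutes with the projection $P$ onto $\Hp(X)$, whence $P\Hp^\infty=D$. By \eqref{eq:shift}, $\fk u^+$ annihilates $D$.

We may take the basis to consist of elements of $\g^X$ and of pairs $Y',Y''$ for which $E=Y'+iY''\in\fk u^+$ is an eigenvector of $\ad X$. For such a pair,
\[
 Y'^2+Y''^2=\overline EE-i[Y',Y''],\qquad [Y',Y'']\in\g^X .
\]
So there is $u\in U(\g^X_\CC)$ with $\Delta=\de\pi_X(u)$ on $D$.

(a) Let $\eta$ be smooth for $\pi_X$. For $\xi\in\Hp^\infty$,
\[
 (\eta,\Delta\xi)=(\eta,\de\pi_X(u)P\xi)=(\de\pi_X(u^*)\eta,\xi).
\]
Hence $\eta\in\dom\Delta$, and $\Delta\eta$ is again smooth for $\pi_X$. By iteration, $\eta\in D$. The reverse inclusion is clear. Finally, $\exp\RR X$ fixes $[\eta]$, so $J_\pi(\eta)$ vanishes on $[X,\g]$.

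(b) Let $Q\ne0$ be an orthogonal projection of $\Hp(X)$ commuting with $\pi_X$. By (a), $Q$ preserves $D$ and commutes there with $\de\pi_X(u)$. Thus $QP$ commutes with $\Delta$, and its range contains a vector $\eta\ne0$ in a bounded spectral subspace of $\Delta$. This vector is analytic for $\pi$, so
\[
 \de\pi(U(\g_\CC))\eta=\de\pi(U(\fk u^-))\,\de\pi(U(\g^X_\CC))\eta
\]
is dense in $\Hp$. This proves the second claim. Applying $P$ shows that $\de\pi(U(\g^X_\CC))\eta$ is dense in $\Hp(X)$, and therefore $Q$ is the identity.

(c) By (M), $Y$ is elliptic in $\g$. For small $\eps>0$, the operator $-i\ad(X+\eps Y)$ is diagonalisable on $\fk u^-$ with eigenvalues at most $-\delta$, for some $\delta>0$. On $\Hp(X)$, the top of the spectrum of $A_\pi(X+\eps Y)$ is $c=s_\pi(X)+\eps s_{\pi_X}(Y)$, with eigenspace $\mathcal H_{\pi_X}(Y)$. By (b) and \eqref{eq:shift}, its spectrum on $\Hp(X)^\perp$ lies in $(-\infty,c-\delta]$.
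\end{proof}

Denote by $\Omega_\pi$ the interior of $\dom s_\pi$ in $\g$. The irreducible representations with $\Omega_\pi\ne\emptyset$ are the highest weight representations of \cite[Ch.~X]{N00}. The next corollary contains all that we need about them.

\begin{corollary}\label{cor:finite}
Let $\pi$ be irreducible and locally faithful, and suppose that $0<\dim\Hp(X_0)<\infty$. Then $X_0\in\Omega_\pi$. For every $X\in\Omega_\pi$, the operator $A_\pi(X)$ has compact resolvent, its eigenvectors are smooth, and $\g^X$ is a compact Lie algebra whose elements are elliptic in $\g$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:top}(c) applies to every $Y\in\g^{X_0}$. By convexity, $\dom s_\pi$ contains a neighbourhood of $X_0$ in $\g^{X_0}$. The map $G\times\g^{X_0}\to\g$, $(g,Y)\mapsto\Ad(g)Y$, is a submersion at $(1,X_0)$, so $X_0\in\Omega_\pi$.

By Proposition~\ref{prop:top}(b) and \eqref{eq:shift}, $A_\pi(X_0)$ has compact resolvent and smooth eigenvectors. If $X\in\Omega_\pi$, then $X-\eps X_0\in\dom s_\pi$ for some $\eps>0$, that is, $A_\pi(X)\le\eps A_\pi(X_0)+c$ on $\Hp^\infty$. By the min--max principle, $A_\pi(X)$ has compact resolvent. Hence $X$ satisfies the same hypothesis as $X_0$, and its eigenvectors are smooth. The algebra $\g^X$ acts faithfully, by skew-Hermitian operators, on a finite sum of eigenspaces of $A_\pi(X)$. It is therefore compact, and its elements are elliptic by (M).
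\end{proof}

\section{Moment sets and coadjoint orbits}\label{sec:orbit}

In this section we find $\ell\in\g^*$ with $s_\pi=s_\ell$.

\subsection{Simple groups}
The induction will require a statement about two representations at a time. The argument with invariant cones goes back to Vinberg \cite{Vi}.

\begin{lemma}\label{lem:simple}
Suppose that $\g$ is simple, and let $\tau,\kappa$ be irreducible representations of $G$. Then $s_\tau+s_\kappa=s_\mu$ for some $\mu\in\g^*$.
\end{lemma}

\begin{proof}
Put $s=s_\tau+s_\kappa$. If $\g$ is compact, let $\mu$ be the sum of the two highest weights, extended by zero on the root spaces. Each of these is the moment of a highest weight vector, so $s_\mu\le s$. For dominant $X$ we have $s(X)=\dual\mu X\le s_\mu(X)$, and every element is conjugate to a dominant one.

Let $\g$ be noncompact. Then every nonzero coadjoint orbit is unbounded, because the points with bounded orbit form a proper invariant subspace. If $\dom s=\g$, both representations are therefore trivial, and we take $\mu=0$. If $\dom s=\{0\}$, let $\mu$ correspond under the Killing form to the semisimple element of an $\fk{sl}_2$-triple. Its orbit contains $-\mu$, so $\dom s_\mu$ is an invariant subspace. It is proper, hence zero, and $s_\mu=s$.

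In the remaining case, $\dom s$ is a proper invariant convex cone that spans $\g$. Let $\fk k$ be the compact part of a Cartan decomposition. Averaging over the compact group $e^{\ad\fk k}$ gives an interior point $Z\ne0$ of $\dom s$ that commutes with $\fk k$. Thus $\g$ is Hermitian and $\g^Z=\fk k$. Choose a Cartan subalgebra $\fk t\subseteq\fk k$ and a positive system containing the roots that are positive on $Z$.

Since $\Ad(\exp\RR Z)$ is a circle, Schur's lemma shows that $\Spec A_\tau(Z)$ lies in an arithmetic progression. It is bounded above, so $\mathcal H_\tau(Z)\ne\{0\}$. By Proposition~\ref{prop:top}(b), $\tau$ has a highest weight $\lambda_\tau$, and all its weights are obtained from $\lambda_\tau$ by subtracting positive roots. (This is obvious if $\tau$ is trivial.) The same holds for $\kappa$. Put $\mu=\lambda_\tau+\lambda_\kappa$. As before, $s_\mu\le s$, with equality at dominant elements of $\fk t$. Unitarity forces both highest weights to have nonpositive inner product with the positive noncompact roots. These roots span $\fk t^*$, and $\tau,\kappa$ are not both trivial, so $\mu\ne0$.

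Consequently, the interior $\Omega$ of $\dom s_\mu$ is a proper invariant convex cone containing $Z$. Its closure contains no line, since $\g$ is simple. The stabiliser of $X\in\Omega$ in $\Ad(G)$ preserves the bounded neighbourhood $\Omega\cap(2X-\Omega)$ of $X$, so it is relatively compact. It follows that every element of $\Omega$ is conjugate into $\fk t$, and that no noncompact root vanishes at a point of $\Omega\cap\fk t$. The positive noncompact roots are thus positive on this convex set. Using the Weyl group of $\fk k$, we see that every element of $\Omega$ is conjugate to a dominant one. Hence $s=s_\mu$ on $\Omega$, and then on $\dom s_\mu$ by \eqref{eq:limit} with $Y=Z$. Elsewhere both functions are infinite.
\end{proof}

\subsection{Arbitrary groups}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
We argue by induction on $\dim G$, and assume that $\pi$ is locally faithful.

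\emph{Step 1: a noncentral abelian ideal.}
Suppose that $\g$ has such an ideal $\fk a$. Its centraliser $\fk h$ is a proper ideal containing $\fk a$, and it is the Lie algebra of a closed connected normal subgroup. Take $\sigma$ as in Lemma~\ref{lem:normal}. By induction, $s_\sigma=s_f$ for some $f\in\fk h^*$. Any extension $\ell\in\g^*$ of $f$ then satisfies $s_\pi=s_\ell$ on $\fk h$.

If $X\notin\fk h$, choose $0\ne X'\in[\fk a,X]\subseteq\fk h$. Since $\de\pi(X')\ne0$, the set $\Ran J_\pi$ does not annihilate $X'$. Nor does the orbit of $\ell$, because $s_\ell(\pm X')=s_\pi(\pm X')$. Lemma~\ref{lem:abelian} gives $s_\pi(X)=\infty=s_\ell(X)$. Thus $s_\pi=s_\ell$.

\emph{Step 2: the structure of the remaining algebras.}
From now on, every abelian ideal lies in the centre $\fk z$, and $\dim\fk z\le1$ by Schur's lemma. The nilradical $\fk n$ has centre $\fk z$. It is at most two-step nilpotent, since otherwise the penultimate nonzero term of its lower central series would be a noncentral abelian ideal. Write $\fk n=V\oplus\fk z$. If $V\ne\{0\}$, then $\fk z=\RR Z$ with $A_\pi(Z)=1$, and the bracket defines a symplectic form on $V$.

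Let $\fk l=\{Y\in\g:[Y,V]\subseteq V\}$. Nondegeneracy of the form gives $\g=V\oplus\fk l$. The quotient $\fk l/\fk z\cong\g/\fk n$ is reductive. Let $\fk l_0\subseteq\fk l$ be the preimage of its centre. Then $[\fk l,\fk l_0]\subseteq\fk z$, so a Levi subalgebra of $\fk l$ commutes with $\fk l_0$. Hence
\[
 \fk l=\fk l_0\oplus\fk l_1\oplus\dots\oplus\fk l_r
\]
is a direct sum of ideals, with $\fk l_1,\dots,\fk l_r$ simple. Let $L$ be the simply connected group with Lie algebra $\fk l$. We claim that
\begin{equation}\label{eq:sum}
 s_\tau+s_\kappa=s_\mu\quad\text{for some }\mu\in\fk l^*
\end{equation}
whenever $\tau,\kappa$ are irreducible representations of $L$ and $\Omega_\kappa\ne\emptyset$.

Indeed, the factors of $L$ are of type I, so $\tau$ and $\kappa$ are outer tensor products of irreducible representations $\tau_j$ and $\kappa_j$. It suffices to treat each factor, and Lemma~\ref{lem:simple} covers $j\ge1$. The cone $\dom s_{\kappa_0}$ spans $\fk l_0$. Applying Lemma~\ref{lem:abelian} to the ideals $\RR Y+\fk z$, $Y\in\fk l_0$, we find that $\kappa_0$ is a character. So $s_{\kappa_0}$ is an invariant linear functional $\delta$. Also $s_{\tau_0}=s_\nu$ for some $\nu\in\fk l_0^*$. This holds by induction if $V\ne\{0\}$, and because $\fk l_0=\fk z$ if $V=\{0\}$. Thus $s_{\tau_0}+s_{\kappa_0}=s_{\nu+\delta}$, which proves \eqref{eq:sum}.

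If $V=\{0\}$, the theorem is \eqref{eq:sum} with $\kappa$ trivial. We assume henceforth that $V\neq\{0\}$.

\emph{Step 3: reduction to a cone in $\fk l$.}
For $X=v+Y\in V\oplus\fk l$ and $w\in V$,
\[
 \Ad(\exp w)X=(v+[w,Y])+Y+h_X(w)Z,\qquad h_X(w)Z=[w,v]+\tfrac12[w,[w,Y]].
\]
In particular, $h_Y$ is a quadratic form, and it is the quadratic part of $h_X$. Every functional taking the value $1$ at $Z$ is conjugate under $\exp V$ to one that vanishes on $V$. Therefore
\[
 s_\pi(X)=\sup_Vh_X+s_0(Y),
\]
where $s_0$ is the support function of the set of points of $\Ran J_\pi$ that vanish on $V$. Similarly, if $\mu\in\fk l^*$ satisfies $\dual\mu Z=1$, and $\ell$ is its extension by zero on $V$, then
\[
 s_\ell(X)=\sup_Vh_X+s_\mu(Y).
\]
Consider the invariant convex cone $W=\{Y\in\fk l:h_Y\le0\}$. If $Y\notin W$, both expressions are infinite. If $Y\in W$, taking $v=0$ shows that $s_0(Y)=s_\pi(Y)$. It is thus enough to find $\mu\in\fk l^*$ with $s_\mu=s_\pi$ on $W$. The condition $\dual\mu Z=1$ then follows from $\pm Z\in W$.

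\emph{Step 4: the metaplectic factor.}
The subspace $V_0=\{w\in V:[W,w]=0\}$ is $L$-invariant, and so is its symplectic orthogonal $V_1$. Since $(V_0\cap V_1)+\fk z$ is an abelian ideal of $\g$, we have $V=V_0\oplus V_1$. Let $\omega_0,\omega_1$ be the metaplectic representations of $L$ associated with $V_0,V_1$. By the Stone--von Neumann theorem, the pullback of $\pi$ to $L$ is $\omega_0\otimes\omega_1\otimes\tau$, where $\tau$ acts on the multiplicity space of $\pi|_{\exp\fk n}$. As $\pi$ is irreducible, so is $\tau$. Since $W$ acts trivially on $V_0$,
\[
 s_\pi=s_{\omega_1}+s_\tau\quad\text{on }W .
\]
By \eqref{eq:sum}, it remains to find an irreducible $\kappa$ with $\Omega_\kappa\ne\emptyset$ and $s_\kappa=s_{\omega_1}$ on $W$. If $V_1=\{0\}$, the trivial representation will do.

Otherwise, let $\Omega$ be the open convex cone of all $Y\in\fk l$ for which $h_Y$ is negative definite on $V_1$. Fix $Y_0\in\ri W$. If $h_{Y_0}(w)=0$, then $h_Y(w)=0$ for all $Y\in W$. These forms are semidefinite, so $w$ lies in all their radicals, that is, $w\in V_0$. Hence $Y_0\in\Omega$.

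For $Y\in\Omega$, the operator $A_{\omega_1}(Y)$ is the Weyl quantisation of $h_Y|_{V_1}$, the negative of a harmonic oscillator. Its top eigenspace is a line, spanned by a Gaussian, and depends continuously on $Y$. An orthogonal projection commuting with $\omega_1(L)$ either fixes or annihilates each of these lines. Since $\Omega$ is connected, it does the same to all of them. So these lines generate an irreducible subrepresentation $\kappa$ of $\omega_1$, and $s_\kappa=s_{\omega_1}<\infty$ on $\Omega$. For $Y\in W$ and $\eps>0$ we have $Y+\eps Y_0\in\Omega$, and \eqref{eq:limit} gives $s_\kappa(Y)=s_{\omega_1}(Y)$.
\end{proof}

\section{Convexity of the range of the moment map}\label{sec:convex}

We first show that the points of $\ri C_\pi$ are moments, and then reach the boundary by induction. We use B\'ar\'any's theorem \cite{Ba}: \emph{if $p$ lies in the convex hull of each of the sets $S_0,\dots,S_d\subseteq\RR^d$, then there are $q_j\in S_j$ with $p\in\conv\{q_0,\dots,q_d\}$.} Recall also that a convex set contains the relative interior of its closure.

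\subsection{Interior points}
The first proposition does not require irreducibility.

\begin{proposition}\label{prop:infinite}
Let $\pi$ be a representation of $G$ all of whose nonzero top eigenspaces are infinite-dimensional. Then $\ri C_\pi\subseteq\Ran J_\pi$.
\end{proposition}

\begin{proof}
Let $X\in\g$ and $c<s_\pi(X)$. By hypothesis, the spectral subspace of $A_\pi(X)$ for $(c,\infty)$ is infinite-dimensional. As $\Hp^\infty$ is a core, it contains subspaces of every finite dimension on which $\dual{J_\pi(\cdot)}X>c$. Consequently, if $F\subseteq\Hp$ is finite-dimensional, the moments of the nonzero smooth vectors in $F^\perp$ still have support function $s_\pi$. Their convex hull therefore contains $\ri C_\pi$.

Let $p\in\ri C_\pi$ and $d=\dim\g$. We can choose successively finite sets $B_0,\dots,B_d$ of smooth unit vectors such that $p\in\conv J_\pi(B_j)$, and such that $B_j$ is orthogonal to $B_k$ and to $\de\pi(\g)B_k$ for $k<j$. B\'ar\'any's theorem gives a convex combination $p=\sum_jt_jJ_\pi(\eta_j)$ with $\eta_j\in B_j$. All cross terms vanish, so $J_\pi\big(\sum_j\sqrt{t_j}\,\eta_j\big)=p$.
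\end{proof}

\begin{proposition}\label{prop:finite}
Let $\pi$ be irreducible and locally faithful. Suppose that some nonzero top eigenspace is finite-dimensional, and that none has dimension two. Then $\ri C_\pi\subseteq\Ran J_\pi$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:finite} applies, so $\Omega_\pi\ne\emptyset$. Fix $p\in\ri C_\pi$.

\emph{Step 1: a Cartan subalgebra fixing $p$.}
Using Lebesgue measure on the affine hull of $C_\pi$, put
\[
 \varphi(X)=\int_{C_\pi}e^{\dual{q-p}X}\,\de q,\qquad X\in\g .
\]
We have $X\in\Omega_\pi$ if and only if $\dual qX\le c-\eps|q|$ on $C_\pi$ for some $c,\eps>0$. In this case $\varphi$ is finite and smooth near $X$. Conversely, if $\varphi(X)<\infty$, then the convex neighbourhood $\{q\in C_\pi:\dual{q-p}X\ge-1\}$ of $p$ has finite volume. It is thus bounded, which gives such an estimate.

The function $\varphi$ is lower semicontinuous. It is invariant under translation by the elements of $\g$ that are constant on $C_\pi$, and it tends to infinity modulo these, because $p\in\ri C_\pi$. So it attains its minimum at some $X\in\Omega_\pi$. Differentiation shows that $p$ is the barycentre of the probability measure on $C_\pi$ proportional to $e^{\dual qX}\de q$. This measure is invariant under $\exp\RR X$, hence $p$ vanishes on $[X,\g]$.

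Since $\g^X$ is compact, it has a maximal abelian subalgebra $\fk t$ that fixes $p|_{\g^X}$. Then $X\in\fk t$, $\g=\fk t\oplus[\fk t,\g]$, and $p$ vanishes on $[\fk t,\g]$. By Corollary~\ref{cor:finite}, $\Hp$ is an orthogonal sum of finite-dimensional weight spaces of $\fk t$ consisting of smooth vectors. Let $\mathcal P\subseteq\fk t^*$ be the set of weights. Its support function is $s_\pi|_{\fk t}$.

\emph{Step 2: extreme weights.}
The kernels of the roots of $(\g,\fk t)$ cut $\fk t$ into finitely many open chambers. Let $Y\in\Omega_\pi$ lie in one of them. Then $\g^Y=\fk t$. By Proposition~\ref{prop:top}(b), $\Hp(Y)$ is a line, of weight $\lambda_Y$ say, and all weights arise from $\lambda_Y$ by subtracting roots that are positive on $Y$. So $\lambda_Y$ depends only on the chamber, and $s_\pi=\lambda_Y$ on the closure of the chamber. The set $\mathcal E$ of these weights is finite, and
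\begin{equation}\label{eq:max}
 s_\pi(Y)=\max_{\lambda\in\mathcal E}\dual\lambda Y,\qquad Y\in\fk t\cap\dom s_\pi .
\end{equation}
We claim that no two elements of $\mathcal E$ differ by a root.

The roots and $\mathcal E$ together span $\fk t^*$, since an element annihilated by all of them is central and acts by zero. The normaliser of $\fk t$ in $G$ permutes this finite set, so it acts on $\fk t$ through a finite group $\mathcal W$. By averaging, we find $Z\in\fk t\cap\Omega_\pi$ fixed by $\mathcal W$. If a root $\beta$ vanishes at some $Y\in\fk t\cap\Omega_\pi$, it is a root of the compact algebra $\g^Y$. Its reflection then belongs to $\mathcal W$, and $\beta(Z)=0$. Since $\fk t\cap\Omega_\pi$ is convex, $Z$ lies in the closure of every chamber that meets $\Omega_\pi$. Hence each $\lambda_Y$ is the highest weight, for the order defined by $Y$, of the irreducible representation $\pi_Z$ of the compact algebra $\g^Z$.

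Suppose that $\lambda$ and $\lambda-\alpha$ belong to $\mathcal E$, where $\alpha$ is a root. Then $\alpha(Z)=0$, so $\alpha$ is a root of $\g^Z$. The two weights are conjugate under the Weyl group of $\g^Z$. They therefore have the same length, which means that $\dual\lambda{\alpha^\vee}=1$. In an order for which $\lambda$ is highest, $\alpha^\vee$ is a sum of simple coroots, so $\dual\lambda{\beta^\vee}=1$ for some simple root $\beta$. Choose $Y\in\fk t$ on which $\beta$ vanishes and the other simple roots of $\g^Z$ are positive. Then $\dim\mathcal H_{\pi_Z}(Y)=2$. By Proposition~\ref{prop:top}(c), this contradicts the hypothesis, and the claim follows.

\emph{Step 3: superposition.}
By \eqref{eq:max}, deleting finitely many points of $\mathcal P\setminus\mathcal E$ from $\mathcal P$ does not change its support function. The convex hull of the remaining weights thus contains $p|_{\fk t}$. With $d=\dim\fk t$, we can therefore choose successively finite sets $S_0,\dots,S_d\subseteq\mathcal P$ with $p|_{\fk t}\in\conv S_j$, such that no element of $S_j\setminus\mathcal E$ differs by a root from an element of $\mathcal E\cup S_0\cup\dots\cup S_{j-1}$.

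By B\'ar\'any's theorem and Step 2, $p|_{\fk t}=\sum_jt_j\mu_j$ is a convex combination of distinct weights, no two of which differ by a root. Let $\eta_j$ be a unit vector of weight $\mu_j$, and put $\eta=\sum_j\sqrt{t_j}\,\eta_j$. Then $J_\pi(\eta)$ agrees with $p$ on $\fk t$ and vanishes on all root spaces. Hence $J_\pi(\eta)=p$.
\end{proof}

\subsection{The convexity criterion}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Clearly (i) implies (ii), and (ii) is equivalent to (iii) by Theorem~\ref{thm:orbit}. We assume that $\pi$ is locally faithful.

(ii) $\Rightarrow$ (iv). Suppose that $\dim\Hp(X)=2$. Since $\pi_X$ is irreducible, the image of $\de\pi_X$ contains $\fk{su}(2)$. So $\Sigma=J_\pi(\Hp(X)\setminus\{0\})$ is an affinely embedded two-sphere. We show that $\Sigma$ is the intersection of $I_\pi$ with the hyperplane $\dual\cdot X=s_\pi(X)$, so that $I_\pi$ is not convex.

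Let $\eta_k$ be smooth unit vectors with $\dual{J_\pi(\eta_k)}X\to s_\pi(X)$, and let $P$ be the projection onto $\Hp(X)$. By Corollary~\ref{cor:finite}, the eigenvalue $s_\pi(X)$ is isolated. Hence $\eta_k-P\eta_k\to0$ in the norm of the form $s_\pi(X)+1-A_\pi(X)$. As $X\in\Omega_\pi$, for each $Y\in\g$ there are $c,\eps>0$ with $\pm\eps A_\pi(Y)\le c-A_\pi(X)$ on $\Hp^\infty$. The form of $A_\pi(Y)$ is thus bounded in this norm. It follows that $J_\pi(\eta_k)-J_\pi(P\eta_k)\to0$, as required.

(iv) $\Rightarrow$ (i). We use induction on $\dim G$. Let $p=\sum_jt_jJ_\pi(\eta_j)$ be a finite convex combination with all $t_j>0$. If $p\in\ri C_\pi$, then Proposition~\ref{prop:infinite} or Proposition~\ref{prop:finite} gives $p\in\Ran J_\pi$.

Otherwise there is $X\in\g$, not constant on $C_\pi$, with $\dual pX=s_\pi(X)$. Then all the $\eta_j$ lie in $\Hp(X)$. By Schur's lemma $X$ is not central, so $\dim G^X<\dim G$. By Proposition~\ref{prop:top}(b) and (c), $\pi_X$ is irreducible and satisfies (iv). Its moment map therefore has convex range, and Proposition~\ref{prop:top}(a) gives $p\in\Ran J_\pi$.
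\end{proof}

Arnal and Ludwig \cite{AL} proved that all representations of a solvable group, irreducible or not, have convex moment sets. This also extends.

\begin{corollary}\label{cor:reducible}
Let $\pi$ be any representation of $G$. If no irreducible subrepresentation of $\pi$ has a top eigenspace of dimension two, then $I_\pi$ is convex. This holds for every $\pi$ if $\g$ has no subalgebra isomorphic to $\fk{su}(2)$.
\end{corollary}

\begin{proof}
Write $\pi$ as a direct sum of irreducible representations and of a representation $\rho$ without irreducible subrepresentations. The commutant of $\rho$ preserves every top eigenspace. It has no minimal projection, hence no nonzero finite-dimensional normal representation. So Proposition~\ref{prop:infinite} applies to $\rho$, if $\rho$ is nonzero. By Theorem~\ref{thm:convex}, all the summands thus have convex moment sets. The set $I_\pi$ is the closure of the set of finite convex combinations of moments of distinct summands, so it is convex.

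Finally, if an irreducible representation has a two-dimensional top eigenspace, we saw that $\fk{su}(2)$ is a subquotient of $\g$. By Levi's theorem it is then a subalgebra.
\end{proof}

\begin{example}
Let $\g$ be simple and noncompact, and let $\pi$ be a nontrivial irreducible representation that is neither of highest nor of lowest weight. The latter condition is automatic if $\g$ is not Hermitian. The proof of Lemma~\ref{lem:simple} shows that $\dom s_\pi=\{0\}$, so $C_\pi=\g^*$. By Theorem~\ref{thm:convex}, the moment map $J_\pi$ is onto $\g^*$.

On the other hand, let $\pi$ be the metaplectic representation on the odd functions in $L^2(\RR^2)$. The lowest level of the harmonic oscillator on this space is spanned by $x_1e^{-|x|^2/2}$ and $x_2e^{-|x|^2/2}$. Hence $I_\pi$ is not convex.
\end{example}

\section{Application: symplectic coherent state orbits}\label{sec:appl}

Let $G$ be an exponential Lie group and let $\pi$ be irreducible, with Kirillov orbit $\Oc_\pi$. The projective kernel $\pker(\pi)$ is the connected subgroup of elements that act by scalars. Belti\c t\u a and van Velthoven proved that it is the stabiliser of every ray \cite[Prop.~2.2]{BV}. They also showed that $G\cdot[\eta]$ is symplectic exactly when $\pker(\pi)$ is the stabiliser of $J_\pi(\eta)$ \cite[Lem.~3.2]{BV}. To apply this test to all vectors, one needs the range of $J_\pi$ rather than its closure.

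\begin{theorem}\label{thm:exp}
Let $\pi$ be an irreducible representation of an exponential Lie group, and put $\mathcal U=\ri\conv\Oc_\pi$. Then:
\begin{enumerate}[\rm(i)]
\item $\Ran J_\pi=\mathcal U$.
\item The images under $J_\pi$ of the symplectic coherent state orbits are precisely the coadjoint orbits that are open subsets of $\mathcal U$.
\item All nonzero smooth vectors have symplectic orbits if and only if $\mathcal U$ is a single coadjoint orbit.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\g$ is solvable, condition (iv) of Theorem~\ref{thm:convex} holds, and $\Ran J_\pi$ is convex. By \eqref{eq:AL}, it lies between $\mathcal U$ and the closure of $\mathcal U$. If $J_\pi(\eta)\notin\mathcal U$, a supporting hyperplane gives a nonscalar operator $A_\pi(X)$ with eigenvector $\eta$. This contradicts \cite[Prop.~2.2]{BV}, and (i) follows.

The elements of $\g$ that are constant on $\mathcal U$ form the Lie algebra of $\pker(\pi)$. Thus $\dim\mathcal U=\dim G/\pker(\pi)$. The stabiliser of a point of $\mathcal U$ is connected and contains $\pker(\pi)$. It therefore equals $\pker(\pi)$ if and only if the orbit of that point is open in $\mathcal U$. This gives (ii). Since $\mathcal U$ is connected, (iii) follows.
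\end{proof}

When $G/\pker(\pi)$ is unimodular, the property in (iii) is equivalent to square-integrability modulo $\pker(\pi)$ \cite[Thm.~3.4]{BV}. Without unimodularity, \cite[Ex.~3.5]{BV} shows that one symplectic orbit does not force square-integrability. Our last example shows that it is not forced even when all orbits are symplectic.

\begin{example}
Let $T$ be the group of lower triangular $2\times2$ matrices with positive diagonal. It acts on the space $\fk a$ of real symmetric $2\times2$ matrices by $t\cdot x=txt^\top$, and $G=\fk a\rtimes T$ is exponential. Identify $\fk a^*$ with $\fk a$ by the trace form. Let $\pi$ correspond to the orbit of a functional whose restriction to $\fk a$ is $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.

The restriction of $\Oc_\pi$ to $\fk a$ is a dense subset of the boundary of the positive definite cone $\mathcal C$. The ideal $\fk a$ is its own centraliser, so Lemma~\ref{lem:abelian} shows that $\dom s_\pi\subseteq\fk a$. Hence
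\[
 \mathcal U=\{\ell\in\g^*:\ell|_{\fk a}\in\mathcal C\}.
\]
This set is a single coadjoint orbit, because $T$ acts simply transitively on $\mathcal C$. By Theorem~\ref{thm:exp}, every nonzero smooth vector has a symplectic orbit. However, $\Oc_\pi$ lies in the boundary of $\mathcal U$, so it is not open in its affine hull $\g^*$. By \cite[Prop.~2.4]{BV}, $\pi$ is not square-integrable modulo its projective kernel.
\end{example}

\end{document}
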